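\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\C}{{\mathbb C}}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\e}{{\mathfrak e}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\HH}{\operatorname{H}}

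\begin{document}

\title[On Closed Orbits and Support Varieties]
{\bf On Closed Orbits and Support Varieties for Classical Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Grantcharov, Grantcharov, Nakano and Wu, conjectured by Boe, Kujawa and Nakano, states that support varieties for a classical simple Lie superalgebra can be computed on its detecting subalgebras. This paper gives a short proof, which consists of extending a contracting homotopy from a closed orbit and taking a determinant. The proof uses no classification, sheaf cohomology or spectral sequences, and the Lie superalgebra need not be simple.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\g=\g_\0\oplus\g_\1$ be a classical Lie superalgebra over $\C$, and let $G_\0$ be a connected reductive group with Lie algebra $\g_\0$ acting on $\g_\1$. The relative cohomology ring of $(\g,\g_\0)$ is the ring of invariants $\C[\g_\1]^{G_\0}$. Boe, Kujawa and Nakano \cite{BKN} used this ring to attach a support variety $\V_{(\g,\g_\0)}(M)$ to each module $M$ in the category $\F_{(\g,\g_\0)}$ of finite-dimensional $\g$-modules that are semisimple over $\g_\0$. They also constructed \emph{detecting subalgebras}: a subalgebra $\f$ when the action of $G_\0$ on $\g_\1$ is stable, and a subalgebra $\e$ when it is polar. The cohomology ring of $\g$ is recovered from that of $\f$ by taking invariants under a reductive group $N$, and from that of $\e$ by taking invariants under a finite pseudoreflection group $W_\e$.

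\subsection{} It was conjectured in \cite{BKN} that the support variety of every module is recovered in the same way. For simple $\g$ this is the main theorem of Grantcharov, Grantcharov, Nakano and Wu \cite[Theorem 1.2.1]{GGNW}. Our purpose is to give a direct proof of it, in the following form.

\begin{theorem}\label{T:main}
Let $\g$ be any classical Lie superalgebra and $M\in\F_{(\g,\g_\0)}$.
\begin{itemize}
\item[(a)] For stable $\g$, restriction induces an isomorphism of varieties
$$\V_{(\f,\f_\0)}(M)/N\xrightarrow{\ \sim\ }\V_{(\g,\g_\0)}(M).$$
\item[(b)] For stable and polar $\g$, restriction induces isomorphisms of varieties
$$\V_{(\e,\e_\0)}(M)/W_\e\xrightarrow{\ \sim\ }\V_{(\f,\f_\0)}(M)/N\xrightarrow{\ \sim\ }\V_{(\g,\g_\0)}(M).$$
\end{itemize}
\end{theorem}

The equality of the varieties was established in \cite{BKN} away from a discriminant. Lehrer, Nakano and Zhang \cite{LNZ} compared the supports for $\e$ and $\f$, and settled the Type I case by showing that restriction to $\f$ is injective on cohomology with arbitrary coefficients. The proof in \cite{GGNW} builds on these results. It introduces the BBW parabolic subgroups $B$, computes $R^{\bullet}\operatorname{ind}_B^G\C$ family by family, and deduces that a spectral sequence collapses. More recently, injectivity of restriction has been studied through the splitting and Sylow subgroups of Serganova, Sherman and Vaintrob \cite{SS,SSV}, by computing volumes of homogeneous superspaces. A current survey is \cite{GN}.

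None of these results on modules is needed below. In particular, the sheaf cohomology computations of \cite{GGNW}, which are of independent interest, are neither used nor reproved. Apart from basic facts about reductive groups, we rely only on the invariant theory that underlies the construction of $\f$ and $\e$, which is stated in Section~\ref{SS:detecting}.

\subsection{} For $x\in\g_\1$, call $M$ \emph{$x$-contractible} if $xT+Tx=\id_M$ for some odd linear operator $T$ on $M$. Let $\pi:\g_\1\to\g_\1/G_\0$ be the quotient map. We show in Theorem~\ref{T:key} that if the orbit of $x$ is closed, then $\pi(x)$ lies outside $\V_{(\g,\g_\0)}(M)$ exactly when $M$ is $x$-contractible. This condition involves $x$ and $M$ but not the ambient algebra. Since a detecting subalgebra meets every closed orbit, Theorem~\ref{T:main} follows.

The same criterion gives a rank variety description and the tensor product property without any stability or polarity assumption. Here $\DS_x(M)$ is the homology of $x$ acting on the kernel of $x^2$ in $M$, that is, the Duflo--Serganova functor in the generality of \cite{GHSS}.

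\begin{corollary}\label{C:rank}
Let $\g$ be any classical Lie superalgebra and $M,M'\in\F_{(\g,\g_\0)}$. Then
\begin{itemize}
\item[(a)] $\V_{(\g,\g_\0)}(M)=\{\pi(x):\ x\in\g_\1,\ G_\0x \text{ is closed},\ \DS_x(M)\neq0\}$;
\item[(b)] $\V_{(\g,\g_\0)}(M\otimes M')=\V_{(\g,\g_\0)}(M)\cap\V_{(\g,\g_\0)}(M')$.
\end{itemize}
\end{corollary}

Several ingredients have precedents. Cochains are treated as equivariant polynomial maps already in \cite[Section 3]{BKN}. The differential $\phi\mapsto(y\mapsto y\phi(y))$ was used by Duflo and Serganova \cite{DS} on the cone of self-commuting odd elements. Spreading a contraction from one fiber to a neighborhood is a familiar Nakayama-type argument for complexes of vector bundles and for matrix factorizations. Our contribution is to carry it out equivariantly along a closed orbit in $\g_\1$. We also note that \cite{SSV} announces work of Pevtsova, Serganova and Sherman that will describe the cohomological support variety explicitly by way of Sylow and elementary subgroups. We have not seen that work, and it may overlap with Corollary~\ref{C:rank}.

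\subsection{} Section~\ref{S:prelim} fixes notation and records the invariant theory we use. In Section~\ref{S:homotopy} the ideal of a support variety is described by homotopies, and the criterion at closed orbits is proved. Theorem~\ref{T:main} and Corollary~\ref{C:rank} are deduced in Section~\ref{S:compare}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation} A finite-dimensional complex Lie superalgebra $\g$ is \emph{classical} if $\g_\0=\Lie G_\0$ for a connected reductive group $G_\0$, and the adjoint action of $\g_\0$ on $\g_\1$ integrates to an algebraic action of $G_\0$. From now on $\g$ is classical, $M\in\F_{(\g,\g_\0)}$, and $\rho:\g\to\End(M)$ is the action. Here $\End(M)$ is the superspace of all linear operators on $M$. In products of operators we write $y$ for $\rho(y)$. For $y\in\g_\1$ one has
\begin{equation}\label{E:jacobi}
\rho([y,y])=2y^2\qquad\text{and}\qquad[[y,y],y]=0.
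\end{equation}

An element of $\g_\1$ is \emph{semisimple} if its $G_\0$-orbit is closed. Varieties are reduced, and reductive groups may be disconnected. If a reductive group $\Gamma$ acts on an affine variety $X$, then $X/\Gamma$ is the variety with coordinate ring $\C[X]^\Gamma$. We use the following standard facts (see \cite{PV}).
\begin{itemize}
\item Taking $\Gamma$-invariants is exact on rational $\Gamma$-modules.
\item The map $X\to X/\Gamma$ is onto, and each fiber contains a closed orbit.
\item The stabilizer of a point with closed orbit is reductive (Matsushima's criterion).
\end{itemize}

\subsection{Support varieties}\label{SS:support} Let $\fa$ be $\g$ or one of the detecting subalgebras recalled below. By \cite[Sections 2.3--2.5]{BKN},
$$R_\fa:=\HH^\bullet(\fa,\fa_\0;\C)=\C[\fa_\1]^{\fa_\0},\qquad
\operatorname{Ext}^\bullet_{(\fa,\fa_\0)}(M,M)=\HH^\bullet(\fa,\fa_\0;\End(M)).$$
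Restriction of cohomology classes from $R_\g$ to $R_\fa$ is restriction of functions. Let $J_\fa\subseteq R_\fa$ be the annihilator of $\operatorname{Ext}^\bullet_{(\fa,\fa_\0)}(M,M)$. This homogeneous ideal is also the annihilator of the class of $\id_M$. The support variety $\V_{(\fa,\fa_\0)}(M)$ is its zero set, so
$$\C[\V_{(\fa,\fa_\0)}(M)]=R_\fa/\sqrt{J_\fa}.$$
In particular, $\V_{(\g,\g_\0)}(M)$ is a closed subvariety of $\g_\1/G_\0$.

\subsection{The detecting subalgebras}\label{SS:detecting} We recall the construction from \cite[Sections 3, 4]{BKN}; see also \cite[Section 2.2]{LNZ}.

Suppose that $\g$ is \emph{stable}, meaning that $\g_\1$ has a dense open set of semisimple elements. Choose a semisimple element $x_0$ whose stabilizer $H$ is conjugate to the stabilizers of all points in a dense open set. The groups $H$ and $N=N_{G_\0}(H)$ are reductive, and $\f_\1=\g_\1^H$.

If $\g$ is also \emph{polar}, then $\e_\1=\{y\in\g_\1:[\g_\0,y]\subseteq[\g_\0,x_0]\}$ is a Cartan subspace in the sense of \cite{DK}, and $x_0\in\e_\1\subseteq\f_\1$. The normalizer of $\e_\1$ in $G_\0$ acts on $\e_\1$ through the finite pseudoreflection group $W_\e$.

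The even parts are $\f_\0=[\f_\1,\f_\1]$ and $\e_\0=[\e_\1,\e_\1]$ in \cite{GGNW}, while $\f_\0=\Lie N$ and $\e_\0=\Lie H$ in \cite{BKN,LNZ}. Everything below holds with either convention.

Let $(\fa,\Gamma)$ denote $(\f,N)$ or $(\e,W_\e)$. Each element of $\Gamma$ is induced by an element of $G_\0$ that normalizes $\fa$. (For $\e_\0=\Lie H$, note that $\Lie H$ is the centralizer of $\e_\1$ in $\g_\0$.) We need two classical results, neither of which involves modules.
\begin{itemize}
\item[(I1)] Restriction is an isomorphism $\C[\g_\1]^{G_\0}\to\C[\fa_\1]^\Gamma$. This is \cite[Corollary 4.4]{LR} for $\f$, and is proved in \cite[Section 2]{DK} for $\e$ (cf.\ \cite[Theorem 3.3.1]{BKN}).
\item[(I2)] An element of $\fa_\1$ with closed $\Gamma$-orbit is semisimple. For $\f$ this is Luna's criterion \cite[Section 3, Corollaire 1]{Lu}: a point fixed by a reductive subgroup $H$ has closed $G_\0$-orbit if and only if it has closed $N_{G_\0}(H)$-orbit. For $\e$, every element of a Cartan subspace is semisimple \cite[Section 2]{DK}.
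\end{itemize}
The restriction of a $G_\0$-invariant is $\fa_\0$-invariant, so (I1) gives
\begin{equation}\label{E:restriction}
\res:R_\g\xrightarrow{\ \sim\ }R_\fa^\Gamma.
\end{equation}
Each fiber of $\fa_\1\to\fa_\1/\Gamma\cong\g_\1/G_\0$ contains a closed $\Gamma$-orbit, so (I2) gives
\begin{equation}\label{E:meets}
\g_\1/G_\0=\{\pi(x):\ x\in\fa_\1\text{ is semisimple}\}.
\end{equation}

\section{Homotopies and closed orbits}\label{S:homotopy}

\subsection{The annihilator ideal} Call a polynomial map $h:\fa_\1\to\End(M)$ \emph{$\fa_\0$-equivariant} if
$$h(e^{\ad z}y)=e^{\rho(z)}h(y)e^{-\rho(z)}\qquad\text{for all }z\in\fa_\0,\ y\in\fa_\1.$$
Equivalently, $h$ is an $\fa_\0$-invariant element of $\C[\fa_\1]\otimes\End(M)$. The next statement only unwinds the definition of relative cohomology.

\begin{proposition}\label{P:ann}
An element $r\in R_\fa$ lies in $J_\fa$ if and only if there is an $\fa_\0$-equivariant polynomial map $h:\fa_\1\to\End(M)_\1$ such that
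\begin{equation}\label{E:homotopy}
y\,h(y)+h(y)\,y=r(y)\id_M\qquad\text{for all }y\in\fa_\1.
\end{equation}
\end{proposition}

\begin{proof}
The relative $p$-cochains are $\operatorname{Hom}_{\fa_\0}(S^p(\fa_\1),\End(M))$. Identify a cochain $\phi$ with the map $y\mapsto\phi(y,\dots,y)/p!$. The $p$-cochains then become the $\fa_\0$-equivariant polynomial maps that are homogeneous of degree $p$.

In the Chevalley--Eilenberg differential \cite[Section 2.3]{BKN}, the terms containing a bracket vanish because $[\fa_\1,\fa_\1]\subseteq\fa_\0$. The remaining $p+1$ terms agree when all arguments equal $y$. Hence
$$(d\phi)(y)=\pm[\rho(y),\phi(y)],$$
where the bracket is the supercommutator and the sign depends only on the parity of $\phi$.

For homogeneous $r$, the product of $r$ with the class of $\id_M$ is represented, up to sign, by $y\mapsto r(y)\id_M$. This cochain has even values, and $d$ reverses the parity of values. So it is a coboundary precisely when \eqref{E:homotopy} has a solution. The general case follows by taking homogeneous components of $r$ and $h$.
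\end{proof}

\subsection{A group acting on $M$}\label{SS:K} The action of $\g_\0$ on $M$ need not integrate to $G_\0$, so we use a substitute. Let $K$ be the Zariski closure in $GL(\g)\times GL(M)$ of the group generated by the pairs $(e^{\ad z},e^{\rho(z)})$ with $z\in\g_\0$.

A subspace of $\g\oplus M$ is $K$-stable if and only if it is $\g_\0$-stable. Thus $K$ has a faithful semisimple representation, and $K$ is reductive. The image of $K$ in $GL(\g)$ equals that of $G_\0$, since the latter is closed and is generated by the $e^{\ad z}$. So $K$ and $G_\0$ have the same orbits and the same invariants on $\g_\1$. Finally, $K$ preserves the gradings, and
$$\rho(ky)=k\rho(y)k^{-1}\qquad\text{for }k\in K,\ y\in\g,$$
because these are closed conditions that hold for the generators. Note that every $K$-equivariant polynomial map $\g_\1\to\End(M)$ is $\g_\0$-equivariant.

\subsection{The criterion at a closed orbit} We now come to the main step.

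\begin{theorem}\label{T:key}
Let $x\in\g_\1$ be semisimple. Then $\pi(x)\notin\V_{(\g,\g_\0)}(M)$ if and only if $M$ is $x$-contractible.
\end{theorem}

\begin{proof}
If some $r\in J_\g$ has $r(x)\neq0$, then \eqref{E:homotopy} at $y=x$ shows that $M$ is $x$-contractible. Conversely, suppose that $xT+Tx=\id_M$ with $T$ odd. We construct $r\in J_\g$ with $r(x)=1$.

\medskip
\noindent(1) \emph{There is a $K$-equivariant polynomial map $h:\g_\1\to\End(M)_\1$ with $xh(x)+h(x)x=\id_M$.}

\smallskip
The orbit $O=Kx$ is closed, so the stabilizer $K_x$ is reductive. The linear map $S\mapsto xS+Sx$ on $\End(M)_\1$ is $K_x$-equivariant, and its image contains the invariant $\id_M$. We may therefore take $T$ to be fixed by $K_x$. Then $kx\mapsto kTk^{-1}$ is a $K$-equivariant morphism from $O\cong K/K_x$ to $\End(M)_\1$. Since $O$ is closed, the restriction map
$$\C[\g_\1]\otimes\End(M)_\1\longrightarrow\C[O]\otimes\End(M)_\1$$
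is onto. It remains onto on $K$-invariants, so this morphism extends to the required $h$.

\medskip
\noindent(2) \emph{For every $y\in\g_\1$, the even operator $u(y):=yh(y)+h(y)y$ commutes with $y$.}

\smallskip
Put $z=[y,y]$. By \eqref{E:jacobi}, the elements $(e^{t\ad z},e^{t\rho(z)})$ of $K$ fix $y$, so they fix $h(y)$. Hence $h(y)$ commutes with $\rho(z)=2y^2$, and
$$yu(y)-u(y)y=y^2h(y)-h(y)y^2=0.$$

\medskip
\noindent(3) \emph{The function $r(y):=\det u(y)$ lies in $J_\g$, and $r(x)=1$.}

\smallskip
Here $\det$ is the ordinary determinant on the vector space $M$. Since $u$ is $K$-equivariant and $u(x)=\id_M$, we have $r\in R_\g$ and $r(x)=1$. By the Cayley--Hamilton theorem the adjugate $\adj u(y)$ is a polynomial in $u(y)$. It is therefore even, and it commutes with $y$ by (2). The map $\tilde h(y)=h(y)\adj u(y)$ is polynomial and $K$-equivariant with odd values, and
$$y\tilde h(y)+\tilde h(y)y=\bigl(yh(y)+h(y)y\bigr)\adj u(y)=u(y)\adj u(y)=r(y)\id_M.$$
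Thus $r\in J_\g$ by Proposition~\ref{P:ann}.
\end{proof}

\begin{example}
Let $\g=\mathfrak{gl}(1|1)$ and $M=\C^{1|1}$, and write $y=aE_{12}+bE_{21}$, so that $R_\g=\C[ab]$. At the semisimple element $x=E_{12}+E_{21}$ one can take $h(y)=y/2$. Then $u(y)=ab\id_M$ and $r=(ab)^2$, so the support of $M$ is the origin. The module $M$ is also $E_{12}$-contractible, with $T=E_{21}$, although $\pi(E_{12})$ is the origin. Semisimplicity of $x$ therefore cannot be dropped from Theorem~\ref{T:key}.
\end{example}

\section{Comparing supports for $(\g,\g_\0)$, $(\f,\f_\0)$ and $(\e,\e_\0)$}\label{S:compare}

\subsection{Proof of Theorem~\ref{T:main}} Let $(\fa,\Gamma)$ be $(\f,N)$ or $(\e,W_\e)$. We claim that for $r\in R_\g$,
\begin{equation}\label{E:radical}
r\in\sqrt{J_\g}\iff\res(r)\in\sqrt{J_\fa}.
\end{equation}
The forward implication follows by restricting \eqref{E:homotopy} from $\g_\1$ to $\fa_\1$.

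For the converse, suppose that $\res(r)^n\in J_\fa$, and let $p\in\V_{(\g,\g_\0)}(M)$. By \eqref{E:meets}, $p=\pi(x)$ for a semisimple element $x\in\fa_\1$. Proposition~\ref{P:ann}, applied to $\fa$ and evaluated at $x$, gives an odd operator $T$ with
$$xT+Tx=r(x)^n\id_M.$$
By Theorem~\ref{T:key}, $M$ is not $x$-contractible, so $r(x)=0$. Hence $r$ vanishes on $\V_{(\g,\g_\0)}(M)$, and \eqref{E:radical} follows from the Nullstellensatz.

It remains to pass to quotients. The ideal $J_\fa$ is $\Gamma$-stable. Indeed, each $\gamma\in\Gamma$ is induced by some $k\in K$ normalizing $\fa$, and if $h$ solves \eqref{E:homotopy} for $r$, then $y\mapsto kh(k^{-1}y)k^{-1}$ solves it for $\gamma r$. Exactness of $\Gamma$-invariants, together with \eqref{E:restriction} and \eqref{E:radical}, now shows that restriction induces an isomorphism
$$R_\g/\sqrt{J_\g}\ \xrightarrow{\ \sim\ }\ R_\fa^\Gamma/\bigl(R_\fa^\Gamma\cap\sqrt{J_\fa}\bigr)=\bigl(R_\fa/\sqrt{J_\fa}\bigr)^\Gamma.$$
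In other words, $\res^*:\V_{(\fa,\fa_\0)}(M)/\Gamma\to\V_{(\g,\g_\0)}(M)$ is an isomorphism of varieties.

The case $\fa=\f$ is part (a). In part (b), the second map is an isomorphism by (a), and the composite is an isomorphism by the case $\fa=\e$. So the first map is an isomorphism as well. \qed

\subsection{Proof of Corollary~\ref{C:rank}} Every point of $\g_\1/G_\0$ is $\pi(x)$ for a semisimple element $x$. Fix such an $x$, and put $z=[x,x]$. The group $K_x$ acts on $\g$ by automorphisms, so it fixes $z$. The one-parameter subgroup $(e^{t\ad z},e^{t\rho(z)})$ is therefore central in the identity component of the reductive group $K_x$, and so consists of semisimple elements. It follows that $x^2$ is diagonalizable on $M$. Write $M=\bigoplus_\lambda M(\lambda)$ for its eigenspace decomposition. The summands are graded and $x$-stable.

(a) For $\lambda\neq0$, the operator $T=x/(2\lambda)$ satisfies $xT+Tx=\id$ on $M(\lambda)$. On the other hand, any $T$ with $xT+Tx=\id_M$ commutes with $x^2$ and hence preserves $M(0)$. So $M$ is $x$-contractible if and only if $M(0)$ is. Now $(M(0),x)$ is a $\mathbb Z_2$-graded complex of vector spaces, and it is contractible if and only if its homology $\DS_x(M)$ is zero. The claim follows from Theorem~\ref{T:key}.

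(b) If $T$ contracts $M$, then $T\otimes1$ contracts $M\otimes M'$, and the same holds with $M$ and $M'$ interchanged. If neither $M$ nor $M'$ is $x$-contractible, then $M(0)\otimes M'(0)$ has nonzero homology by the K\"unneth formula. This complex is a direct summand of
$$(M\otimes M')(0)=\bigoplus_\lambda M(\lambda)\otimes M'(-\lambda),$$
so $\DS_x(M\otimes M')\neq0$. Thus $M\otimes M'$ is $x$-contractible if and only if one of the factors is, and Theorem~\ref{T:key} completes the proof. \qed

\end{document}
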